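\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}
\def\ep{\varepsilon}
\def\om{\Omega}
\def\mr{\mathbb{R}}
\def\mz{\mathbb{Z}}
\def\lep{{|\log\ep|}}
\def\hal{\tfrac12}
\def\Lip{{\rm Lip}}
\def\B{\mathcal{B}}
\def\N{\mathcal{N}}
\def\1{\mathbf{1}}

\title{Optimal Mass Displacement for Ginzburg-Landau Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sandier and Serfaty showed that the planar Ginzburg-Landau energy density, minus $\pi\lep$ per vortex, can be made bounded below by moving mass over bounded distances. They assume that the energy is at most $\ep^{-\beta}$ with $\beta$ small, and they bound the transport cost in a unit cell containing $n$ vortices by $Cn(1+\log n)$ or $Cn(1+\beta\lep)$. We prove that the cost is at most $C\sqrt n\log^{3/2}(1+n)$, and that this order is optimal. The result holds for every configuration in every open set, with no bound on the energy, and the displaced density controls the gradient pointwise. We also find the optimal cost against H\"older test functions. The proof combines a lower bound for the energy against a single weight, whose error is a universal constant, with an expansion of nonnegative functions into B-splines with nonnegative coefficients.
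\end{abstract}

\noindent{\bf keywords:} Ginzburg-Landau, vortices, mass displacement, ball construction, Jacobian estimate.

\section*{Introduction}

This paper is about local lower bounds for the Ginzburg-Landau energy
$$G_\ep(u,A)=\int_\om e,\qquad e=\frac12|\nabla_Au|^2+\frac12h^2+\frac{(1-|u|^2)^2}{4\ep^2}.$$
Here $\om\subset\mr^2$ is open, $u$ is complex-valued, $A$ is a vector field, $\nabla_A=\nabla-iA$ and $h=\curl A$. The model without magnetic field is the case $A=0$.

A vortex of degree one carries an energy of about $\pi\lep$. For a bounded number of vortices, the next term is the renormalized energy of Bethuel, Brezis and H\'elein \cite{bbh}. When the number is unbounded, the leading term is captured by the ball construction of Jerrard \cite{je} and Sandier \cite{sa}, and the Jacobian estimates \cite{js,book} show that the vorticity is close to a measure $\nu=2\pi\sum_id_i\delta_{a_i}$. To go beyond the leading term one has to understand
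$$f=e-\hal\lep\,\nu,$$
which has a large negative atom at each positive vortex.

Sandier and Serfaty \cite[Theorem 1]{ss} proved that these atoms can be filled with energy taken nearby, so as to produce a measure $g\ge-C$ which still controls the vortices and the currents. This is a key step in their derivation of the Coulombian renormalized energy \cite{ss2}. Their theorem assumes that $G_\ep\le\ep^{-\beta}$ with $\beta$ small. In a cell of bounded size containing $n$ vortices, it bounds the dual Lipschitz norm of $f-g$ by
$$Cn(1+\log n)\qquad\text{or}\qquad Cn(1+\beta\lep),$$
and the resulting weighted estimate contains an additional term at the boundary. The method was adapted to point charges in \cite{ss2}, and an error $n\log n$ is also present in the estimates of Serfaty and Tice \cite{st}. Localized ball constructions in unbounded domains, aimed at mean-field precision, are given by Duerinckx and Serfaty \cite{ds}. To our knowledge, neither the cost nor the hypothesis in \cite{ss} has been improved.

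We show that the right order of the cost is
$$\sqrt n\,\log^{3/2}(1+n).$$
In particular the cost per vortex tends to zero when vortices accumulate. No assumption is needed on the energy or on the domain, and the boundary term disappears.

Let us describe the method. Instead of pasting together local ball constructions, we prove one inequality for one weight. If $\theta$ is a bump of size $\lambda$ and $D=\frac1{2\pi}\int\theta\,d\nu$, then
$$\int\theta e\ge\pi|D|\log\frac\lambda\ep+cD^2-C$$
for every configuration. This may be compared with Jerrard's weighted Jacobian estimate \cite{je2}, which loses a factor larger than $1$ in the leading term and has a remainder depending on the energy. To prove it we stop the growth of balls while they are still small, and we write the error as a multiple of the \emph{signed} vorticity. An integration by parts then absorbs the error into the energy outside the balls. The term $cD^2$ plays the role of the lower bounds on annuli in \cite{ss}.

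It follows that a bump of size $2^{-k}$ containing $m$ vortices sees a deficit of at most $C\min(k^2,km)$. Next, every nonnegative Lipschitz function is a sum of such bumps with nonnegative coefficients, which are of order $2^{-k}$ at all scales but the largest. The total deficit in a unit cell is therefore at most
$$C\sum_k2^{-k}\min(k^24^k,kn)\simeq\sqrt n\,\log^{3/2}n,$$
and $g$ is obtained by duality, as in \cite[Lemma 3.1]{ss}.

Since the energy is arbitrary, $\nu$ cannot be defined by small balls covering the zeros of $u$. We use winding numbers on a well chosen grid, a familiar device (see \cite{abo,acp}), and then remove short dipoles with a minimal connection \cite{bcl}. For the use of the flat norm to discard dipoles, see also \cite{ap}.

\section{Statement of the main results}

Unless otherwise stated, $\om\subset\mr^2$ is any open set, $0<\ep\le\frac12$, and $u$, $A$ belong to $H^1_{\rm loc}(\om)$. The letters $c,C$ denote positive universal constants. The current and the vorticity are
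$$j=(iu,\nabla_Au),\qquad\mu=\curl j+h.$$
Densities are identified with measures on $\om$, extended by zero. We let $E_r=\{x\mid\dist(x,E)\le r\}$. A \emph{test function} is a Lipschitz function $\xi$ with compact support in $\om$, extended by zero. We write $\|\xi\|_\Lip=\|\xi\|_\infty+\|\nabla\xi\|_\infty$, and $[\xi]_{\gamma,x}$ is the $\gamma$-H\"older seminorm of $\xi$ on $B(x,\frac12)$.

A \emph{vortex measure} is a locally finite measure $\nu=2\pi\sum_id_i\delta_{a_i}$ on $\om$ with $d_i\in\mz$. To it we associate
$$f=e-\hal\lep\,\nu,\qquad n(x)=\frac1{2\pi}\nu_+\big(B(x,\hal)\big).$$

Part of the energy does not need to be displaced at all. Let $e^\circ=e-\frac12h^2$ and
$$\sigma=\frac1{20}\,e^\circ\kappa_\ep(e^\circ)+\frac{h^2}4,\qquad\kappa_\ep(t)=\frac1{\log^2(2+t)}+\frac1{\log(2+1/\ep)}+\min(1,\ep\sqrt t).$$
Since $\kappa_\ep\le5$, we have
\begin{equation}\label{sig}
\sigma\le\hal e,\qquad e\le C\lep\,\sigma,\qquad|\nabla_Au|^p\le C_p(1+\sigma)\quad(1\le p<2).
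\end{equation}
Finally, for $0<\gamma\le1$ we let
$$\Phi_\gamma(n)=n^{1-\gamma/2}\log^{1+\gamma/2}(1+n),\qquad\text{so that}\quad\Phi_1(n)=\sqrt n\log^{3/2}(1+n).$$

\begin{theo}\label{th1}
For every $(u,A)$ and every length $\ell\in[\ep,1]$, there exist a vortex measure $\nu$ and a Radon measure $g$ on $\om$ such that the following holds for all test functions $\xi$ and Borel sets $E$.
\begin{enumerate}
\item (Vortices)
$$\Big|\int\xi\,d(\mu-\nu)\Big|\le C\ell\,\|\xi\|_\Lip\,e\big((\supp\xi)_\ep\big),\qquad|\nu|(E)\le C\frac{e(E_\ell)}{\log(2\ell/\ep)}.$$
\item (Bounds on $g$)
$$\sigma-C\1_{\{n>0\}}\le g\le e+\hal\lep\,\nu_-.$$
\item (Cost of the displacement) For every $0<\gamma\le1$,
\begin{equation}\label{cost}
\Big|\int\xi\,d(f-g)\Big|\le C_\gamma\int_{\mr^2}\Phi_\gamma(n(x))\,[\xi]_{\gamma,x}\,dx.
\end{equation}
\item (Coercivity) We have $|\nu|(E)\le C(g_+(E_1)+|E_1|)$. If $\overline B(x,1)\subset\om$ and $N=e(B(x,\frac12))/\lep$, then
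$$\min(N^2,N\lep)\le C\big(1+g_+(B(x,4))\big).$$
\end{enumerate}
\end{theo}

With $\ell=\sqrt\ep$, item 1 gives the two estimates on the vortices in \cite[Theorem 1]{ss}. The measure $\nu_\ep$ of that theorem has the further property of depending only on $u$, which ours does not. Under the hypothesis made there, one may keep $\nu_\ep$, and hence exactly the same $f$. Indeed it satisfies the assumptions of the next statement when $\beta\le\frac14$.

\begin{pro}\label{same}
Assume that $G_\ep(u,A)\le\ep^{-1/4}$, and let $\nu$ be any vortex measure such that, for all $\xi$ and $E$,
$$\Big|\int\xi\,d(\mu-\nu)\Big|\le K\ep^{1/4}\|\xi\|_\Lip,\qquad|\nu|(E)\le K\frac{e(E_1)}\lep.$$
Then there exists $g$ satisfying items 2, 3 and 4 for this $\nu$, with constants depending on $K$.
\end{pro}

Even a crude form of \eqref{cost} is of interest. Let $\widehat{\nabla\xi}(x)=\|\nabla\xi\|_{L^\infty(B(x,1))}$.

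\begin{coro}\label{cor}
For every test function $\xi$ and every $1\le p<2$,
$$\Big|\int\xi\,d(f-g)\Big|\le C\int\widehat{\nabla\xi}\,d\nu_+,\qquad\int_E|\nabla_Au|^p\le C_p\big(g_+(E)+|E|\big).$$
If $\om$ is bounded and $G_\ep(u,A)<\infty$, the first estimate and \eqref{cost} hold for all Lipschitz functions vanishing outside $\om$.
\end{coro}

\begin{remark}
The corresponding estimate in \cite[Corollary 1.1]{ss} has three more error terms: a multiple of $\int\widehat{\nabla\xi}\,dg_+$, a multiple of $\int\widehat{\nabla\xi}\,dx$, and an integral of the full energy density near $\partial\om$. Like that corollary, our results concern functions which vanish on $\partial\om$.
\end{remark}

Theorem \ref{th1} rests on the following inequality. A \emph{weight of scale $\lambda$} is a function $\theta=\zeta^3$, where $\zeta\ge0$ is $\lambda^{-1}$-Lipschitz on $\mr^2$, and its support lies in $\om$ and in a closed disc of radius $\lambda$. Note that $\zeta\le1$.

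\begin{theo}\label{th2}
Let $\omega$ be the measure $\nu$ constructed for Theorem \ref{th1}, or let $\omega=\mu$ and assume $|u|\le1$. Then for every weight $\theta$ of scale $\lambda\le1$,
\begin{equation}\label{key}
\int\theta\,(e-\sigma)\ge\pi|D|\log_+\frac\lambda\ep+cD^2-C,\qquad\text{where}\quad D=\frac1{2\pi}\int\theta\,d\omega.
\end{equation}
\end{theo}

The last result says that $\Phi_\gamma$ cannot be improved, even if one only asks that $g$ be bounded below, and even if all vortices have degree one.

\begin{theo}\label{th3}
Let $\om=B(0,2)$, $A=0$ and $C_0>0$. If $n$ is large enough depending on $C_0$, and $\ep$ is small enough depending on $n$, there exists $u$ with $|u|\le1$ and $G_\ep(u,0)\le Cn\lep$, having at most $n$ zeros, all of degree one, with the following property.

Let $\nu$ be any vortex measure such that $|\int\xi\,d(\mu-\nu)|\le\ep^{1/4}\|\xi\|_\Lip$ for all $\xi$, and let $g\ge-C_0$ be any Radon measure. Then for each $0<\gamma\le1$ there is a test function $\xi$, with $\gamma$-H\"older seminorm at most $1$ on $\mr^2$, such that
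$$\int\xi\,d(g-f)\ge c\,\Phi_\gamma(n).$$
For $\ell\le\sqrt\ep$, the measure $\nu$ constructed for Theorem \ref{th1} is admissible here, and $|\nu|(\om)\le Cn$.
\end{theo}

In Section \ref{s2} we state the ball construction estimate that we need, define $\nu$, and prove Theorem \ref{th2}. Section \ref{s3} contains the transport argument and the proof of Theorem \ref{th1}. Theorem \ref{th3} is proved in Section \ref{s4}, and the ball construction estimate in Section \ref{s5}.

\section{Use of the ball construction and definition of the vortices}\label{s2}

\subsection{The ball construction lower bound}

In this subsection and in Section \ref{s5} we allow $0<\ep\le1$. As in the proofs of the Jacobian estimates, we truncate the current. With $\rho=|u|$, let
$$J=\frac j{\max(\rho^2,1/4)},\qquad\mu'=\curl J+h,$$
so that $\int\xi\,d\mu'=\int(\xi h-\nabla^\perp\xi\cdot J)$. From $|j|\le\rho|\nabla_Au|$ and $|1-\rho^2|\le2\ep\sqrt{e^\circ}$ we get
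\begin{equation}\label{J}
|J|^2\le8e^\circ,\qquad|J|^2\le2e^\circ\big(1+8\min(1,\ep\sqrt{e^\circ})\big),\qquad|J-j|\le C\ep e^\circ.
\end{equation}
The definition of $\sigma$ gives
\begin{equation}\label{core}
\ep^{-2}\le Ce^\circ\le C\sigma\quad\text{on }\{\rho\le\tfrac34\}.
\end{equation}
If $(u,A)$ is smooth, then $J$ is locally Lipschitz. Where $\rho\ge\frac12$ it equals $\nabla(\arg u)-A$. Where $\rho<\frac12$ we have $\mu'=8\,{\rm Im}(\overline{\partial_1^Au}\,\partial_2^Au)+(1-4\rho^2)h$. Hence
\begin{equation}\label{mup}
\mu'=0\ \text{ a.e. on }\{\rho\ge\hal\},\qquad|\mu'|\le C\sigma.
\end{equation}
If $(u,A)$ converges in $H^1_{\rm loc}$, then $e$ and $\sigma$ converge in $L^1_{\rm loc}$, and $J$ and $h$ in $L^2_{\rm loc}$. This will allow us to work with smooth configurations.

Let $\hat e=e^\circ(1-\frac1{10}\kappa_\ep(e^\circ))$. Then $\hat e\ge\frac12e^\circ$ and
\begin{equation}\label{spare}
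e-\sigma\ge\hat e+\tfrac18h^2+\hal\sigma.
\end{equation}
The following is proved in Section \ref{s5}.

\begin{pro}\label{balls}
Let $(u,A)$ be smooth in an open set $U\subset B(0,1)$, and let $\eta\ge0$ be $1$-Lipschitz with compact support in $U$. Assume that $\Lambda\ge4$ satisfies $\sigma(U)\le\Lambda$ and $\dist(\supp\eta,U^c)\ge1/\Lambda$. Then for every $L\in\mr$,
$$\int\eta^2\big(\hat e+\tfrac18h^2\big)\ge\hal(\lep+L)\int\eta^2\,d\mu'-C(L^2+\log^2\Lambda).$$
\end{pro}

To eliminate $\Lambda$, we cut a weight $\theta=\zeta^3$ of scale $\lambda\le1$ into layers. Let $\psi(t)=\cos(\frac\pi2\log_2t)$ on $[\frac12,2]$ and $\psi=0$ elsewhere. For $m\ge0$ set $\eta_m=\zeta^{3/2}\psi(2^m\zeta)$ and $\theta_m=\eta_m^2$. Then $\theta=\sum_m\theta_m$, the support of $\theta_m$ lies in $\{\zeta\ge2^{-m-1}\}$, and
\begin{equation}\label{layers}
\theta_m\le C8^{-m},\qquad|\nabla\eta_m|\le\frac{C2^{-m/2}}\lambda,\qquad\|\theta_m\|_\Lip\le\frac{C4^{-m}}\lambda.
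\end{equation}

\begin{pro}\label{one}
For every weight $\theta$ of scale $\lambda\in[\ep,1]$ and every $L\in\mr$,
\begin{equation}\label{keyL}
\int\theta(e-\sigma)\ge\pm\hal\Big(\log_+\frac\lambda\ep+L\Big)\int\theta\,d\mu'-C(1+L^2).
\end{equation}
\end{pro}

\begin{proof}
We may assume that $(u,A)$ is smooth. Passing to $(\bar u,-A)$, it suffices to treat the sign $+$.

Suppose first that $\lambda=1$ and $\supp\theta\subset\overline B(0,1)$, and let $S=\int\theta\sigma$. Proposition \ref{balls} applies to $c2^{m/2}\eta_m$ in $U=\{\zeta>2^{-m-2}\}$, with $\Lambda=8^{m+2}(1+S)$. Multiplying by $c^{-2}2^{-m}$ and summing over $m$, we find
$$\int\theta\big(\hat e+\tfrac18h^2\big)\ge\hal(\lep+L)\int\theta\,d\mu'-C\big(1+L^2+\log^2(1+S)\big).$$
The last logarithm is absorbed by the term $\frac12S$ provided by \eqref{spare}.

In general, let $\tilde u(y)=u(x_0+\lambda y)$, $\tilde A(y)=\lambda A(x_0+\lambda y)$ and $\tilde\ep=\ep/\lambda$. Then $e^\circ$, $h$ and $\mu'$ are multiplied by $\lambda^2$. Since $\kappa_\ep(t)\le\kappa_{\tilde\ep}(\lambda^2t)$, we have $\tilde e-\tilde\sigma\le\lambda^2(e-\sigma)$, and we are reduced to the first case.
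\end{proof}

\subsection{Vortices on a grid}

\begin{lem}\label{grid}
There exists a vortex measure $\nu_0$, supported in $\frac\ep4\mz^2$ and with degrees bounded by $2$ in absolute value, such that
\begin{equation}\label{g1}
\sigma\big(B(a,\ep/4)\big)\ge c\quad\text{for every }a\in\supp\nu_0,
\end{equation}
and such that for every test function $\xi$, with $V=(\supp\xi)_\ep$,
\begin{equation}\label{g2}
\Big|\int\xi\,d(\mu'-\nu_0)\Big|\le C\ep\|\xi\|_\Lip\,e(V),\qquad\Big|\int\xi\,d\nu_0\Big|\le C\|\xi\|_\Lip\,|V|^{1/2}e(V)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Assume first that $(u,A)$ is smooth, and let $s=\ep/4$. We move each vertex $v$ of the grid $s(\mz+\frac12)^2$ to a point $x_v\in B(v,s/10)$, keeping the edges straight. The cells $P$ are convex quadrilaterals. Each contains one point $a_P\in s\mz^2$ and lies in $B_P=B(a_P,s)$. We call $P$ \emph{interior} if $\overline{B_P}\subset\om$.

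For an edge $b$ of an interior cell, let $\beta_b=\ep\int_be$, and let $N_b$ be the convex hull of the two discs in which its endpoints are chosen. If the endpoints are independent and uniformly distributed, the mean of $\beta_b$ is at most $Ce(N_b)$. Colour the vertices as a checkerboard. By Markov's inequality we may fix each white vertex so that the conditional means for its (at most four) edges are at most $Ce(N_b)$, and then fix each black vertex in the same way. Thus
$$\beta_b\le Ce(B_P)\quad\text{for every edge $b$ of an interior cell $P$.}$$

Write $u(x_v)=\rho(x_v)e^{i\phi_v}$, with $\phi_v$ arbitrary if $u(x_v)=0$. For an edge $b$ from $x_v$ to $x_w$, choose $\alpha_b\in[-\pi,\pi]$ congruent to $\phi_w-\phi_v-\int_bA\cdot\tau$ modulo $2\pi$, in such a way that reversing $b$ changes the sign of $\alpha_b$. We always have $|\int_bJ\cdot\tau|\le C\sqrt{\beta_b}$. Moreover $\osc_b\rho$ and $\min_b|1-\rho^2|$ are at most $C\sqrt{\beta_b}$. So if $\beta_b$ is small, then $\rho>\frac12$ on $b$ and $\alpha_b=\int_bJ\cdot\tau$. Whether $\beta_b$ is small or not, it follows that
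\begin{equation}\label{edge}
|\alpha_b|\le C\sqrt{\beta_b},\qquad\Big|\alpha_b-\int_bJ\cdot\tau\Big|\le C\beta_b.
\end{equation}

For an interior cell, define the integer $d_P'$ by
$$2\pi d'_P=\sum_{b\subset\partial P}\alpha_b+\int_Ph.$$
Let $d_P=d_P'$ if $|\int_Ph|\le\pi$ and $d_P=0$ otherwise, and set $\nu_0=2\pi\sum_Pd_P\delta_{a_P}$. Then $|d_P|\le2$. Since $|\int_Ph|\le C\ep\,e(B_P)^{1/2}$, we also have
\begin{equation}\label{cap}
|d_P-d'_P|\le C\ep\min\big(e(B_P),e(B_P)^{1/2}\big).
\end{equation}
By \eqref{edge}, $d_P\ne0$ implies $e(B_P)\ge c$. For each $t>0$ we have $e\le t\ep^{-2}+C_t\sigma$ pointwise, and choosing $t$ small gives \eqref{g1}.

To prove \eqref{g2}, let $\xi_P=\xi(a_P)$ if $P$ is interior and $\xi_P=0$ otherwise. As $\xi$ vanishes outside $\om$, we have $|\xi-\xi_P|\le C\ep\|\nabla\xi\|_\infty$ on every cell $P$, and $|\xi_P-\xi_{P'}|\le C\ep\|\nabla\xi\|_\infty$ for adjacent cells. Orient each edge $b$ so that $P$ is on its left and $P'$ on its right. By Stokes' formula,
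\begin{align*}
\int\xi\,d(\mu'-\nu_0)={}&\sum_P\int_P(\xi-\xi_P)\,d\mu'+\sum_b(\xi_P-\xi_{P'})\Big(\int_bJ\cdot\tau-\alpha_b\Big)\\
&+2\pi\sum_P\xi_P(d'_P-d_P),\\
\int\xi\,d\nu_0={}&\sum_b(\xi_P-\xi_{P'})\alpha_b+\sum_P\xi_P\Big(\int_Ph+2\pi(d_P-d_P')\Big).
\end{align*}
The first identity, with \eqref{mup}, \eqref{edge} and \eqref{cap}, gives the first estimate. The second expression is bounded by $C\ep\|\xi\|_\Lip\sum_{\xi_P\ne0}e(B_P)^{1/2}$, and the Cauchy-Schwarz inequality gives the second estimate.

These bounds only involve the energy on a compact subset of $\om\cap V$ which does not depend on $(u,A)$. For a general configuration we approximate by smooth ones and extract a subsequence along which each $d_P$ is eventually constant. All the estimates pass to the limit.
\end{proof}

\begin{lem}\label{fine}
Inequality \eqref{key} holds for $\omega=\nu_0$, and for $\omega=\mu$ if $|u|\le1$.
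\end{lem}

\begin{proof}
Let $\mathcal E=\int\theta e$ and $\delta=\ep/\lambda$. We claim that
\begin{equation}\label{conv}
\Big|\int\theta\,d\omega\Big|\le C(1+\sqrt{\mathcal E}),\qquad\Big|\int\theta\,d(\omega-\mu')\Big|\le C\delta^{1/4}(1+\mathcal E)\quad\text{if }\delta\le1.
\end{equation}
The set $\{\zeta\ge2^{-m-2}\}$ has area at most $\pi\lambda^2$ and energy at most $8^{m+2}\mathcal E$. If $2^{-m}\ge4\delta$, it contains $(\supp\theta_m)_\ep$. So \eqref{layers} and \eqref{g2} give, for $\omega=\nu_0$ and such $m$,
$$\Big|\int\theta_m\,d\omega\Big|\le C2^{-m/2}\sqrt{\mathcal E},\qquad\Big|\int\theta_m\,d(\omega-\mu')\Big|\le C2^m\delta\,\mathcal E.$$
By \eqref{J} and the Cauchy-Schwarz inequality, both bounds hold for all $m$ when $\omega=\mu'$, or when $\omega=\mu$ and $|u|\le1$. For $\nu_0$, the layers with $2^{-m}<4\delta$ contribute at most $C\sum8^{-m}(1+\delta^{-2})\le C\min(1,\delta)$, by counting lattice points. Summing over $m$ gives the first part of \eqref{conv}. For the second part, use the bound on the difference when $2^{-m}\ge4\sqrt\delta$, and estimate $\omega$ and $\mu'$ separately otherwise.

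We now show that \eqref{keyL} holds with $\omega$ in place of $\mu'$, for all $\lambda\le1$. Let $t=\log_+(\lambda/\ep)$. By \eqref{conv},
$$\hal|t+L|\,\Big|\int\theta\,d\omega\Big|\le\tfrac14\mathcal E+C_1(1+t^2+L^2),$$
while $\int\theta(e-\sigma)\ge\frac12\mathcal E$. This suffices if $|L|\ge t$ or $\mathcal E\ge4C_1t^2$. In the remaining case $\lambda>\ep$, and replacing $\mu'$ by $\omega$ changes the right-hand side of \eqref{keyL} by at most $Ct(1+t^2)\exp(-t/4)\le C$.

Finally, choosing the sign and taking $L=c|D|$ gives \eqref{key}.
\end{proof}

\subsection{Removal of dipoles and proof of Theorem \ref{th2}}

We view $\nu_0/2\pi$ as a family of unit charges, counted with multiplicity.

\begin{lem}\label{dip}
There exist pairs $(p_k,q_k)$ and an $\ell^{-1}$-Lipschitz function $\varphi:\mr^2\to[-1,1]$, vanishing outside $\om$, with the following properties. Each $p_k$ is a positive charge of $\nu_0$ or a point of $\om^c$, each $q_k$ is a negative charge or a point of $\om^c$, and no charge is used twice. Moreover
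$$\varphi(p_k)-\varphi(q_k)=\frac{|p_k-q_k|}\ell,$$
and the measure $\nu=\nu_0-2\pi\sum_k(\delta_{p_k}-\delta_{q_k})$ on $\om$ satisfies $\varphi=\pm1$ on $\supp\nu_\pm$.
\end{lem}

\begin{proof}
Suppose there are finitely many charges. On $\mr^2\cup\{*\}$ consider the pseudodistance
$$d(x,*)=\min(\ell,\dist(x,\om^c)),\qquad d(x,y)=\min\big(|x-y|,\,d(x,*)+d(y,*)\big),$$
and put charges at $*$ so that the total charge is zero. By the duality formula for minimal connections \cite{bcl}, there are a matching of the positive with the negative charges and a function $\Psi$, $1$-Lipschitz for $d$, such that $\Psi(p)-\Psi(q)=d(p,q)$ for every matched pair. Normalize $\Psi(*)=0$ and let $\varphi=\Psi/\ell$.

We record the pairs of points of the plane for which $d(p,q)=|p-q|$. For the other pairs, $\Psi(p)=d(p,*)$ and $\Psi(q)=-d(q,*)$. A charge in the plane belonging to such a pair is paired with a nearest point of $\om^c$ if that point is at distance less than $\ell$. Otherwise it is left in $\nu$, and $\varphi$ equals its sign there.

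In general, apply this to the restriction of $\nu_0$ to $B(0,R)$ and let $R\to\infty$. Since $|p_k-q_k|\le2\ell$, each charge has finitely many possible partners, once a nearest point of $\om^c$ has been fixed for it. A diagonal extraction and the Arzel\`a-Ascoli theorem conclude the proof.
\end{proof}

This is the measure $\nu$ of Theorem \ref{th1}. Since $|\nu|\le|\nu_0|$, \eqref{g1} gives
\begin{equation}\label{mass}
|\nu|(E)\le|\nu_0|(E)\le C\sigma(E_{\ep/4}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
It remains to treat $\omega=\nu$. Suppose $D\ge0$, and let
$$\tilde\zeta=\Big(\zeta-\frac\ell\lambda(1-\varphi)\Big)_+.$$
Then $0\le\tilde\zeta\le\zeta$, with $\tilde\zeta=\zeta$ on $\supp\nu_+$. Also $\tilde\zeta(p_k)\ge\tilde\zeta(q_k)$, because $\zeta(p_k)-\zeta(q_k)\ge-|p_k-q_k|/\lambda$. Therefore
$$\int\tilde\zeta^3\,d\nu_0\ge\int\tilde\zeta^3\,d\nu\ge\int\theta\,d\nu=2\pi D.$$
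The function $(\tilde\zeta/2)^3$ is a weight of scale $\lambda$. We apply Lemma \ref{fine} to it and multiply by $8$. Since $\tilde\zeta^3\le\theta$ and $e-\sigma\ge0$, this gives \eqref{key}. If $D<0$, use $1+\varphi$ in place of $1-\varphi$.
\end{proof}

\section{Mass transport}\label{s3}

\subsection{Two abstract lemmas}

Let $\mathsf b$ be the cubic B-spline, that is, the convolution of four copies of $\1_{[0,1]}$. It is positive on $(0,4)$, it equals $t^3/6$ on $[0,1]$, and it is symmetric about $2$. Hence $\mathsf b^{1/3}$ is Lipschitz. We use the classical identities
$$\sum_{i\in\mz}\mathsf b(t-i)=1,\qquad\mathsf b(t)=\frac18\sum_{p=0}^4\binom4p\mathsf b(2t-p).$$
For $k\ge4$ and $i\in\mz^2$, let $\theta_{k,i}(x)=\mathsf b(2^kx_1-i_1)\,\mathsf b(2^kx_2-i_2)$ and
$$Q_{k,i}=\supp\theta_{k,i}=2^{-k}(i+[0,4]^2),\qquad Q^*_{k,i}=2^{-k}(i+[-4,8]^2).$$
If $Q_{k,i}\subset\om$, then $\theta_{k,i}$ is a fixed multiple of a weight of scale $3\cdot2^{-k}$.

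\begin{lem}\label{spline}
Every test function $\xi\ge0$ is the uniformly convergent sum over $k\ge4$ of functions $\sum_ic_{k,i}\theta_{k,i}$, where
$$c_{4,i}=\min_{Q_{4,i}}\xi,\qquad0\le c_{k,i}\le\osc_{Q^*_{k,i}}\xi\quad(k\ge5),$$
and $c_{k,i}=0$ unless $Q_{k,i}\subset\{\xi>0\}$.
\end{lem}

\begin{proof}
Let $m_{k,i}=\min_{Q_{k,i}}\xi$ and $\xi_k=\sum_im_{k,i}\theta_{k,i}$. Then $\xi_k\to\xi$ uniformly. The refinement identity gives $\theta_{k-1,l}=\sum_is_{li}\theta_{k,i}$, with $s_{li}\ge0$ and $\sum_ls_{li}=1$. Moreover $s_{li}>0$ implies $Q_{k,i}\subset Q_{k-1,l}\subset Q^*_{k,i}$. Hence
$$\xi_k-\xi_{k-1}=\sum_ic_{k,i}\theta_{k,i},\qquad c_{k,i}=\sum_ls_{li}(m_{k,i}-m_{k-1,l}),$$
and $0\le c_{k,i}\le\min(m_{k,i},\osc_{Q^*_{k,i}}\xi)$.
\end{proof}

The next lemma is a variant of \cite[Lemma 3.1]{ss}.

\begin{lem}\label{dual}
Let $F$ be a Radon measure on $\om$ and let $\N$ be a seminorm on test functions such that $\N(\xi_-)\le\N(\xi)$. If $\int\xi\,dF\ge-\N(\xi)$ for all $\xi\ge0$, there is a measure $G$ with $0\le G\le F_+$ such that $|\int\xi\,d(F-G)|\le\N(\xi)$ for all $\xi$.
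\end{lem}

\begin{proof}
The functional $p(\xi)=\int\xi_+\,dF_+$ is sublinear, and $q(\xi)=\int\xi\,dF-\N(\xi)$ is superlinear. The hypothesis applied to $\xi_-$ gives $\int\xi\,dF\le p(\xi)+\N(\xi_-)$, so $q\le p$. By the Hahn-Banach sandwich theorem there is a linear form $G$ with $q\le G\le p$. The inequality $G\le p$ says that $G$ is a measure with $0\le G\le F_+$. The inequality $q\le G$, applied to $\pm\xi$, is the estimate.
\end{proof}

\subsection{Proof of Theorem \ref{th1} and of its complements}

\noindent{\em Item 1.} We write $\mu-\nu=(\mu-\mu')+(\mu'-\nu_0)+(\nu_0-\nu)$. The first two terms are estimated by \eqref{J} and \eqref{g2}. Tested against $\xi$, the third is at most $2\ell\|\nabla\xi\|_\infty|\nu_0|(\supp\xi)$, and \eqref{mass} applies.

Let now $x\in\supp\nu$. Since $|\varphi(x)|=1$, the ball $B(x,\ell)$ lies in $\om$, and $\nu$ has only one sign in it. Theorem \ref{th2} with $\zeta=(1-2|\cdot-x|/\ell)_+$ gives
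$$|\nu|(B(x,\ell/4))\log_+\frac\ell{2\ep}\le C\big(1+e(B(x,\ell/2))\big).$$
By \eqref{mass} we also have $2\pi\le|\nu|(B(x,\ell/4))\le Ce(B(x,\ell/2))$. Thus
$$|\nu|(B(x,\ell/4))\log\frac{2\ell}\ep\le Ce(B(x,\ell/2)).$$
We conclude by summing over a maximal $\ell/4$-separated subset of $E\cap\supp\nu$.

\medskip\noindent{\em Items 2 and 3.} Define the deficits
$$w_{k,i}=\Big(\int\theta_{k,i}\,d(f-\sigma)\Big)_-\quad\text{if }Q_{k,i}\subset\om,\qquad w_{k,i}=0\quad\text{otherwise}.$$
Since $e\ge\sigma$, we have $w_{k,i}=0$ unless $\nu_+(Q_{k,i})\ge2\pi$. For a weight $\theta$ of scale $\lambda$ with $D>0$, Theorem \ref{th2} gives
$$-\int\theta\,d(f-\sigma)\le\pi D\log\frac1\lambda-cD^2+C.$$
Maximizing over $D$, or else dropping the term $-cD^2$, we obtain
$$w_{k,i}\le C\min\big(k^2,\,k\,\nu_+(Q_{k,i})\big).$$
Let $Q$ be a half-open square of the grid $2^{-4}\mz^2$, and let $x\in Q$. If $2^{-k}i\in Q$, then $B(x,\frac12)$ contains $Q_{k,i}$, and also $Q^*_{k,i}$ when $k\ge5$. There are $4^{k-4}$ such indices, and the $Q_{k,i}$ have bounded overlap for fixed $k$. Hence
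\begin{equation}\label{sum}
\sum_{i\,:\,2^{-k}i\in Q}w_{k,i}\le C\min\big(k^24^k,\,k\,n(x)\big).
\end{equation}

For $n\ge1$, let $k_0\ge1$ be the least integer such that $k_04^{k_0}\ge n$. Then $k_04^{k_0}\le8n$ and $k_0\le C\log(1+n)$. Splitting the sum at $k_0$, we find
$$\sum_k2^{-k\gamma}\min(k^24^k,kn)\le C_\gamma\,nk_02^{-k_0\gamma}\le C_\gamma\,nk_0\Big(\frac{k_0}n\Big)^{\gamma/2}\le C_\gamma\Phi_\gamma(n).$$
We use this in \eqref{sum}, average over $x\in Q$ and sum over $Q$. The result is
\begin{equation}\label{Nb}
\N(\xi):=\sum_{k\ge5}\sum_iw_{k,i}\osc_{Q^*_{k,i}}\xi\le C_\gamma\int_{\mr^2}\Phi_\gamma(n(x))\,[\xi]_{\gamma,x}\,dx.
\end{equation}
Clearly $\N$ is a seminorm and $\N(\xi_-)\le\N(\xi)$.

At the largest scale, \eqref{sum} gives $w_{4,i}\le C$, and $w_{4,i}>0$ implies $n>0$ on $Q_{4,i}$. Lemma \ref{spline} therefore yields, for every test function $\xi\ge0$,
$$\int\xi\,d(f-\sigma)\ge-\sum_{k,i}c_{k,i}w_{k,i}\ge-C_2\int_{\{n>0\}}\xi\;-\N(\xi).$$
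We apply Lemma \ref{dual} to $F=f-\sigma+C_2\1_{\{n>0\}}$ and set $g=\sigma-C_2\1_{\{n>0\}}+G$. Since $F_+=e-\sigma+C_2\1_{\{n>0\}}+\frac12\lep\nu_-$, item 2 holds. Since $f-g=F-G$, item 3 follows from \eqref{Nb}.

\medskip\noindent{\em Proof of Corollary \ref{cor}.} The first estimate follows from \eqref{cost} with $\gamma=1$, the bound $\Phi_1(n)\le Cn$ and Fubini's theorem. The second follows from item 2 and \eqref{sig}. If $\om$ is bounded and the energy is finite, then $f$ and $g$ are finite measures. We may then approximate $\xi$ by the test functions $(|\xi|-t)_+\,{\rm sign}\,\xi$, whose seminorms are no larger.

\medskip\noindent{\em Item 4.} The first assertion follows from \eqref{mass} and item 2. For the second, let $\theta=(1-|\cdot-x|)^3_+$ and $\mathcal E=\int\theta e\ge\frac18N\lep$. Then $\int\theta\,df=\mathcal E-\pi D\lep$. If $\pi D\lep\le\mathcal E/2$, this is at least $\mathcal E/2$. Otherwise $D\ge cN$, and Theorem \ref{th2} gives $\int\theta\,df\ge cN^2-C$. On the other hand, by the corollary and the first assertion,
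$$\int\theta\,df\le g_+(B(x,1))+C\nu_+(B(x,2))\le C\big(1+g_+(B(x,4))\big).$$
This completes the proof of Theorem \ref{th1}.

\medskip\noindent{\em Proof of Proposition \ref{same}.} Constants now depend on $K$. The proof of items 2, 3 and 4 used only three facts about $\nu$: the bound $|\nu|(E)\le C\sigma(E_1)$, inequality \eqref{key} for $\lambda=1$, and \eqref{sum}. The first follows from the assumption and \eqref{sig}.

By the assumptions and \eqref{J}, a weight of scale $\lambda\ge\ep^{1/8}$ satisfies $|\int\theta\,d(\nu-\mu')|\le C\ep^{1/8}$. Proposition \ref{one} gives \eqref{key} for $\mu'$, and hence for $\nu$, at these scales. This proves the second fact, as well as \eqref{sum} when $3\cdot2^{-k}\ge\ep^{1/8}$. For larger $k$ we have $\lep\le Ck$, so that $w_{k,i}\le Ck\,\nu_+(Q_{k,i})$ trivially. Since $n(x)\le C\ep^{-1/4}\le C4^k$, \eqref{sum} holds in this case too.\qed

\section{Proof of Theorem \ref{th3}}\label{s4}

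We put about $\log n$ vortices in each of about $n/\log n$ small discs. Let $c_1>0$ be a universal constant to be fixed below, and let $M$ be the largest integer such that $kM^2\le n$, where $k=\lfloor c_1\log M\rfloor$. For large $n$ we have $k\ge1$, and $M$ is comparable to $(n/\log n)^{1/2}$. Let $z_m$ be the $M^2$ points of $M^{-1}\{1,\dots,M\}^2$, let $r=1/(8M)$, and set
$$p_m(z)=\Big(\frac{z-z_m}r\Big)^k-1.$$
Let $Z$ be the set of all zeros of these polynomials. The discs $B(z_m,3r)$ are disjoint. On the $m$-th one we may write $\prod_{l\ne m}p_l/|p_l|=e^{i\phi_m}$ with $\phi_m$ smooth. Choose $\chi_m\in C_c^\infty(B(z_m,3r))$ equal to $1$ on $B(z_m,2r)$, and define
$$v=\exp\Big(-i\sum_m\chi_m\phi_m\Big)\prod_m\frac{p_m}{|p_m|},\qquad u=\min\Big(1,\frac{\dist(\cdot,Z)}\ep\Big)\,v.$$

We have $|\nabla v|\le C/\dist(\cdot,Z)+C_n$, where $C_n$ depends only on $n$. For small $\ep$, each disc $B(a,\ep)$ with $a\in Z$ therefore has energy at most $C$, and $G_\ep(u,0)\le Cn\lep$. The vorticity $\mu$ vanishes outside these discs and has integral $2\pi$ in each. By \eqref{g1}, the measure $\nu_0$ is supported within distance $C\ep$ of $Z$. So the measure $\nu$ of Theorem \ref{th1} has mass at most $Cn$, and it is admissible for $\ell\le\sqrt\ep$ by item 1.

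On $B(z_m,2r)$ we have $v=p_m/|p_m|$, hence $|\nabla v|=|p_m'/p_m|$. The map $p_m$ has degree $k$. For small $\ep$, it sends the part of $B(z_m,2r)$ lying outside the discs $B(a,\ep)$ into $\{\ep/(2r)\le|w|\le2^{k+1}\}$. Changing variables, we obtain
$$e(B(z_m,2r))\le\pi k\log\frac{2^{k+2}r}\ep+Ck\le\pi k\log\frac r\ep+C_3k^2.$$
We now fix $c_1=\pi/(2C_3)$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $B(0,\frac32)$ and supported in $B(0,2)$. The function $\xi=r^\gamma\sum_m\chi((\cdot-z_m)/r)$ has $\gamma$-H\"older seminorm at most $C$, and $\int\xi\,d\mu=2\pi kM^2r^\gamma$. For any admissible $\nu$ and small $\ep$,
$$\int\xi\,df\le M^2r^\gamma\Big(C_3k^2-\pi k\log\frac1r\Big)+C_n\ep^{1/4}\lep\le-cM^{2-\gamma}\log^2M.$$
On the other hand $\int\xi\,dg\ge-CC_0$. Since $M^{2-\gamma}\log^2M\ge c\,\Phi_\gamma(n)$, the result follows for large $n$, after dividing $\xi$ by a constant.\qed

\section{Proof of Proposition \ref{balls}}\label{s5}

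We write $\xi=\eta^2$ and $\kappa=\kappa_\ep$. Note that $\eta\le1$ and $|\nabla\xi|\le2\eta$.

\medskip\noindent{\em Step 1: two elementary inequalities.} For every $v>0$ we have, pointwise,
\begin{equation}\label{pt}
\hat e\ge v|J|-\hal v^2\big(1+C\kappa(v^2)\big).
\end{equation}
Indeed, recall that $|J|^2\le8e^\circ\le16\hat e$. If $e^\circ\ge32v^2$, then $v|J|\le\frac12e^\circ\le\hat e$. If $e^\circ\le v^2/32$, then $v|J|\le\frac12v^2$. In the remaining case $e^\circ\kappa(e^\circ)\le Cv^2\kappa(v^2)$, and \eqref{J} gives
$$v|J|\le\hal v^2+\hal|J|^2\le\hal v^2+\hat e+Ce^\circ\kappa(e^\circ).$$

Next, apply Young's inequality to $\int\xi\,d\mu'=\int(\xi h-\nabla^\perp\xi\cdot J)$. For every Borel set $W$ and every $M\in\mr$, this gives
\begin{equation}\label{ibp}
M\int\xi\,d\mu'\le\int_{W^c}\xi\hat e+\frac18\int\xi h^2+CM^2+2|M|\int_{W\cap U}|J|.
\end{equation}
With $W=\varnothing$ and $M=\frac12(\lep+L)$, this proves the proposition when $\lep\le C\log\Lambda$. We may therefore assume $\ep\le c\Lambda^{-2}$, with $c$ as small as we wish.

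\medskip\noindent{\em Step 2: the initial balls.} Let $K=(\supp\eta)_{1/(2\Lambda)}$. Choose $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$, $\chi=1$ on $K$ and $|\nabla\chi|\le C\Lambda$, and let $w=\chi\,(\frac9{16}-\rho^2)_+$. By \eqref{core},
$$\int|\nabla w|\le C\int_{U\cap\{\rho<3/4\}}(|\nabla\rho|+\Lambda)\le C(\ep+\ep^2\Lambda)\,\sigma(U)\le C\ep\Lambda.$$
By the coarea formula and Sard's theorem, there is a regular value $s\in(0,\frac14)$ such that $\{w=s\}$ has length at most $C\ep\Lambda$. The finitely many components $V_i$ of $\{w\ge s\}$ cover $K\cap\{\rho\le\frac12\}$. If $V_i\subset K$, then $\rho>\frac12$ on $\partial V_i$, so $\mu'(V_i)\in2\pi\mz$ by Stokes' formula.

Cover each $V_i$ by a closed ball whose radius is the length of $\partial V_i$. If $|\mu'(V_i)|\ge2\pi$, increase this radius by $\ep$. By \eqref{mup}, this happens for at most $C\Lambda$ indices. Whenever two balls meet, replace them by a ball containing both, whose radius is the sum of their radii. We end with a disjoint family $\B(0)$ of total radius at most $C_4\ep\Lambda$, where $C_4\ge1$.

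\medskip\noindent{\em Step 3: growth.} We use the growth process of \cite{je,sa}, in the form of \cite[Theorem 4.2]{book}. All radii are multiplied by $\exp(t)$ at time $t$, and balls are merged as above when they touch. This gives disjoint families $\B(t)$ with increasing unions. The radius of a ball of $\B(t)$ is $\exp(t)$ times the sum of the radii of the initial balls it contains, and the annuli swept out are disjoint up to null sets. We stop at time
$$T=\log\frac1{4C_4\ep\Lambda^2}\in(0,\lep).$$
The total radius at time $t\le T$ is then at most $R(t)=\exp(t-T)/(4\Lambda)$. Let $W$ be the union of the balls of $\B(T)$.

Let $B\in\B(t)$ be a ball of radius $r$ which meets $\supp\xi$. Then $B\subset K$, and every $V_i$ meeting $B$ is contained in $B$. By \eqref{mup}, $\mu'(B)=2\pi d_B$ with $d_B\in\mz$. If $d_B\ne0$, then $B$ contains one of the enlarged balls, so $\ep\exp(t)\le r\le R(t)$ and
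$$\kappa(r^{-2})\le\kappa^*(t):=\frac1{\log^2(2+\exp(2T-2t))}+\frac1{\log(2+1/\ep)}+\exp(-t).$$
Observe that $\int_0^T\kappa^*\le C$. If $d_B\ge1$, then \eqref{pt} with $v=1/r$ and Stokes' formula give
$$r\int_{\partial B}\hat e\ge2\pi d_B-\int_B|h|-\pi\big(1+C\kappa^*(t)\big).$$
Let $q(t)=(1-C\kappa^*(t))_+$. Since $2d_B-1\ge d_B\ge1$ and $\hat e\ge0$, we deduce that
\begin{equation}\label{circ}
r\int_{\partial B}\hat e\ge\hal q(t)\,\mu'(B)-\int_B|h|.
\end{equation}
This is trivially true when $d_B\le0$ as well.

We multiply \eqref{circ} by $\min_B\xi$ and sum over the balls of $\B(t)$ which meet $\supp\xi$. These balls carry all of $\xi\mu'$, and
$$\sum_B\big(\osc_B\xi\big)|\mu'|(B)\le CR(t)\Lambda,\qquad\sum_B\int_B|h|\le CR(t)\|h\|_{L^2(U)}\le CR(t)\Lambda.$$
Integrating over $t\in(0,T)$, and using $\Lambda\int_0^TR\le\frac14$, we obtain
\begin{equation}\label{in}
\int_W\xi\hat e\ge\frac{T'}2\int\xi\,d\mu'-C,\qquad\text{where}\quad T'=\int_0^Tq=\lep+O(\log\Lambda).
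\end{equation}

\medskip\noindent{\em Step 4: conclusion.} We have $|W|\le C\Lambda^{-2}$ and $|J|^{3/2}\le C(1+\sigma)$. By H\"older's inequality,
$$\int_{W\cap U}|J|\le C|W|^{1/3}\Lambda^{2/3}\le C.$$
We now use \eqref{ibp} with $M=\frac12(\lep+L-T')$, which satisfies $|M|\le C(|L|+\log\Lambda)$. Adding the resulting inequality to \eqref{in} proves the proposition.\qed

\end{document}
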